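\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[The local Poincar\'e inequality on Lie groups]{A short proof of the local Poincar\'e inequality\\ on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lie groups, Poincar\'e inequality}
\thanks{{\em Math Subject Classification} 26D10, 43A80}

\begin{abstract}
We give a direct proof of the local $L^p$-Poincar\'e inequality of Bruno, Peloso and Vallarino for relatively invariant measures on sub-Riemannian Lie groups. The ball is never enlarged, and no covering lemma, maximal function or potential estimate is used. On a ball of radius $r$ we obtain the constant $8D^{8/p}r$, where $D$ is the doubling constant up to scale $r$.
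\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give an elementary proof of the Poincar\'e inequality on the Carnot--Carath\'eodory balls of a noncompact connected Lie group $G$. Let $\mu_\chi$ be a relatively invariant measure on $G$, and let $D(R,\chi)$ be its doubling constant up to scale $R$ (the notation is explained in Section~\ref{sec:setting}). Bruno, Peloso and Vallarino~\cite[Theorem 3.1]{BPV} showed that
\begin{equation}\label{BPVineq}
\| f - f_B^\chi\|_{L^p(B,\mu_\chi)} \leq C\,\e^{\frac1p[2c(\chi)+c(\chi\delta^{-1})]R}\, D(R,\chi)^{\alpha}\, r\, \||\nabla f|\|_{L^p(B,\mu_\chi)}
\end{equation}
whenever $p\in[1,\infty)$, $f\in C^\infty(G)$ and $B$ is a ball of radius $r\leq R$. Here $C$ depends only on the group and its sub-Riemannian structure, and $\alpha$ is universal.

The proofs of such inequalities that we know have two stages. The first, due to Varopoulos~\cite{Varopoulos}, integrates along translates of geodesics. As these may leave $B$, it gives only a weak inequality, with $2B$ on the right-hand side. The second and longer stage passes from $2B$ to $B$. In~\cite{BPV} this stage, together with the tracking of the constant, is referred to the Whitney covering argument of Jerison~\cite[Section 5]{Jerison}; see also~\cite[Section 5.3]{SC}. One may instead follow Haj\l asz and Koskela~\cite[Section 9]{HK}, who combine chains of balls with a weak type estimate and truncation. A third way is to turn the weak $L^1$ inequality into a pointwise bound by a potential of $|\nabla f|$, as in the work of Franchi, Lu and Wheeden~\cite{FLW,LW,FW}, and then to estimate that potential on $L^p$.

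Our proof does not pass through a weak inequality. We join a point $x\in B$ to the centre by a chain of balls, and write the points of two consecutive balls as $xa$ and $xb$. The pairs $(a,b)$ which occur fill a definite proportion of a set that \emph{does not depend on $x$}. We may therefore average over the whole of that set, provided that $|\nabla f|$ is replaced by zero outside $B$. What remains is an average of right translates of a single function, and Minkowski's inequality bounds it for all $p$ at once.

The ingredients are classical. Translating a geodesic is Varopoulos's idea. The chain of balls and the telescoping sum are those of~\cite{FLW,LW,HK}, which are the closest earlier arguments. Discarding the differences between points which are far apart relative to their distance from the boundary is familiar from fractional Poincar\'e inequalities, see e.g.~\cite{HV}. Our contribution is only the averaging just described, which merges the two stages into one.

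\section{Setting and Preliminaries}\label{sec:setting}
We follow the notation of~\cite{BPV}. Fix linearly independent left-invariant vector fields $X_1,\dots,X_\ell$ which generate the Lie algebra of $G$, and put $|\nabla f|^2=\sum_j |X_jf|^2$. Let $d_C$ be the corresponding Carnot--Carath\'eodory distance, and $B(x,r)$ the open ball with centre $x$ and radius $r$. If $e$ is the identity, we write $|x|=d_C(e,x)$ and $B_r=B(e,r)$. Since $d_C$ is left-invariant, $B(x,r)=xB_r$, $|x^{-1}|=|x|$ and $|xy|\leq|x|+|y|$.

We take for granted the basic properties of $d_C$, see e.g.~\cite{ABB}. It induces the topology of $G$, its balls are relatively compact, and any two points $y,z$ are joined by a \emph{geodesic}. By this we mean an absolutely continuous curve $\gamma\colon[0,L]\to G$ from $y$ to $z$, where $L=d_C(y,z)$, such that $\gamma'=\sum_j u_jX_j(\gamma)$ and $\sum_j u_j^2\leq 1$ almost everywhere. Such a curve satisfies $d_C(\gamma(s),\gamma(t))=|s-t|$, and its left translates are again geodesics. By the chain rule,
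\begin{equation}\label{ftc}
|f(y)-f(z)|\leq\int_0^L|\nabla f|(\gamma(t))\,\dd t \qquad \forall f\in C^\infty(G).
\end{equation}
Moreover, for every $o\in G$ and $t\in[0,L]$, adding the triangle inequalities through $y$ and through $z$ gives
\begin{equation}\label{perimeter}
2\,d_C(o,\gamma(t))\leq d_C(o,y)+d_C(y,z)+d_C(z,o).
\end{equation}

Let $\rho$ be a right Haar measure and $\delta$ the modular function, so that $\delta\,\dd\rho$ is left-invariant. Given a continuous positive character $\chi$ of $G$, set $\dd\mu_\chi=\chi\,\dd\rho$. Translations multiply this measure by constants: for every Borel set $E$ and $y\in G$,
\begin{equation}\label{translations}
\mu_\chi(Ey)=\chi(y)\,\mu_\chi(E),\qquad \mu_\chi(yE)=(\chi\delta^{-1})(y)\,\mu_\chi(E).
\end{equation}
We write $f_E^\chi$ for the $\mu_\chi$-average of $f$ on $E$. The remaining quantities in~\eqref{BPVineq} are
\[
c(\chi)=|\nabla\chi|(e),\qquad D(r,\chi)=\sup_{0<s\leq r}\frac{\mu_\chi(B_{2s})}{\mu_\chi(B_s)}.
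\]
The latter is finite, because $\rho(B_s)$ is comparable to a power of $s$ for $s\leq 1$, see~\cite{Varopoulos2}.

If $y\in B_r$, then $B_ry$ and $yB_r$ are contained in $B_{2r}$, and the same holds for $y^{-1}$. Hence~\eqref{translations} with $E=B_r$ yields
\begin{equation}\label{characters}
\chi(y)^{\pm1}\leq D(r,\chi),\qquad (\chi\delta^{-1})(y)^{\pm1}\leq D(r,\chi)\qquad\forall y\in B_r.
\end{equation}

\section{The local Poincar\'e inequality}

\begin{theorem}\label{main}
Let $p\in[1,\infty)$, and let $B$ be a ball of radius $r>0$. Then, for every $f\in C^\infty(G)$,
\begin{equation}\label{mainineq}
\|f-f_B^\chi\|_{L^p(B,\mu_\chi)}\leq 8\,D(r,\chi)^{8/p}\,r\,\||\nabla f|\|_{L^p(B,\mu_\chi)}.
\end{equation}
In particular, \eqref{BPVineq} holds with $C=\alpha=8$.
\end{theorem}

The last assertion follows from~\eqref{mainineq} because $1\leq D(r,\chi)\leq D(R,\chi)$ for $r\leq R$, and the exponential factor in~\eqref{BPVineq} is at least $1$.

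\begin{proof}
Write $B=B(o,r)$, $\mu=\mu_\chi$ and $D=D(r,\chi)$, and let $\|\cdot\|_p$ be the norm of $L^p(G,\mu)$. Put $g=|\nabla f|\,\mathbf 1_B$, and define a Borel function on $G\times G$ by
\[
H(y,z)=
\begin{cases}
|f(y)-f(z)| & \text{if } d_C(o,y)+d_C(y,z)+d_C(z,o)<2r,\\
0 & \text{otherwise.}
\end{cases}
\]

\emph{Step 1: translating a geodesic.} Fix $a,b\in G$ with $|a|+|b|<2r$, and a geodesic $\gamma$ from $a$ to $b$. Its length is $L\leq|a|+|b|$. If $H(xa,xb)\neq0$, then the geodesic $x\gamma$ lies in $B$ by~\eqref{perimeter}. Thus~\eqref{ftc} gives
\[
H(xa,xb)\leq\int_0^L g(x\gamma(t))\,\dd t\qquad\forall x\in G.
\]
By~\eqref{perimeter} with $e$ in place of $o$, we have $|\gamma(t)|\leq |a|+|b|<2r$. Cutting a geodesic from $e$ to $\gamma(t)$ at its midpoint, we write $\gamma(t)$ as a product of two elements of $B_r$. By~\eqref{translations} and~\eqref{characters}, it follows that $\|g(\,\cdot\,\gamma(t))\|_p=\chi(\gamma(t))^{-1/p}\|g\|_p\leq D^{2/p}\|g\|_p$. By Minkowski's integral inequality,
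\begin{equation}\label{step1}
\|H(\,\cdot\,a,\,\cdot\,b)\|_p\leq D^{2/p}\,(|a|+|b|)\,\|g\|_p.
\end{equation}

\emph{Step 2: a chain of balls.} For $k\geq0$, let $r_k=2^{-k}r$ and $A_k=B_{4r_k/3}$. Fix $x\in B$ and a geodesic from $o$ to $x$. Let $x_k$ be the point on it with $d_C(x_k,x)=2^{-k}d_C(o,x)$, and set $Q_k=B(x_k,r_k/3)$. Since $x_0=o$, the number $m=f^\chi_{Q_0}$ does not depend on $x$.

The set $E_k=x^{-1}Q_k$ is the left translate of $B_{r_k/3}$ by $x^{-1}x_k\in B_{r_k}$. Using~\eqref{translations} and~\eqref{characters}, and doubling twice, we get
\begin{equation}\label{proportion}
E_k\subseteq A_k,\qquad \mu(A_k)\leq D^2\mu(B_{r_k/3})\leq D^3\mu(E_k).
\end{equation}
In particular $Q_k\subseteq B(x,4r_k/3)$, so that $f^\chi_{Q_k}\to f(x)$ by continuity.

The points $o$, $x_k$, $x_{k+1}$ lie in this order on a geodesic. Hence, for $y\in Q_k$ and $z\in Q_{k+1}$,
\begin{align*}
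d_C(o,y)+d_C(y,z)+d_C(z,o)
&\leq 2\big[d_C(o,x_{k+1})+d_C(x_k,y)+d_C(x_{k+1},z)\big]\\
&<2\Big[\Big(r-\frac{r_k}{2}\Big)+\frac{r_k}{3}+\frac{r_k}{6}\Big]=2r.
\end{align*}
Therefore $|f(y)-f(z)|=H(y,z)$ on $Q_k\times Q_{k+1}$.

\emph{Step 3: averaging.} By~\eqref{translations}, $f^\chi_{Q_k}$ is the average of $a\mapsto f(xa)$ on $E_k$. Jensen's inequality and~\eqref{proportion} now give
\[
|f^\chi_{Q_k}-f^\chi_{Q_{k+1}}|^p
\leq\int_{E_k}\int_{E_{k+1}}H(xa,xb)^p\,\frac{\dd\mu(b)}{\mu(E_{k+1})}\,\frac{\dd\mu(a)}{\mu(E_k)}
\leq D^6\,h_k(x)^p,
\]
where
\[
h_k(x)=\bigg(\int_{A_k}\int_{A_{k+1}}H(xa,xb)^p\,\frac{\dd\mu(b)}{\mu(A_{k+1})}\,\frac{\dd\mu(a)}{\mu(A_k)}\bigg)^{1/p}.
\]
Taking $p$-th roots and summing over $k$, we obtain
\[
|f(x)-m|\leq D^{6/p}\sum_{k\geq0}h_k(x)\qquad\forall x\in B.
\]
The chain no longer appears in this inequality, so it need not be chosen measurably in $x$. The sets $A_k$ do not depend on $x$, and $|a|+|b|<2r_k\leq 2r$ on $A_k\times A_{k+1}$. Tonelli's theorem and~\eqref{step1} thus show that $\|h_k\|_p\leq 2r_kD^{2/p}\|g\|_p$. As $\sum_k r_k=2r$,
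\[
\|f-m\|_{L^p(B,\mu)}\leq 4\,D^{8/p}\,r\,\|g\|_p.
\]
Finally, $\mu(B)^{1/p}|f_B^\chi-m|\leq\|f-m\|_{L^p(B,\mu)}$ by H\"older's inequality. Replacing $m$ by $f_B^\chi$ therefore costs at most a factor $2$, which proves~\eqref{mainineq}.
\end{proof}

The local parabolic Harnack principle and the nonlocal $L^2$ inequality of~\cite[Corollary 3.2 and Theorem 4.1]{BPV} are deduced there from a local Poincar\'e inequality. Those deductions apply unchanged with Theorem~\ref{main} as their input.

\subsection{Growth of the constant}
It is shown in~\cite[Section 3.1]{BPV} that the Poincar\'e constant can grow exponentially with $r$ on $ax+b$ groups. In~\eqref{mainineq} this growth is carried by $D(r,\chi)$ alone. A variant of their example shows that our exponent $8/p$ has the correct order in $p$.

Let $G=\R\rtimes\R^+$, with coordinates $(x,a)$, vector fields $a\partial_x$ and $a\partial_a$, and $\chi=\delta$. Then $(G,d_C,\mu_\delta)$ is the hyperbolic plane. In geodesic polar coordinates $(t,\theta)$ about $e$, the metric is $\dd t^2+\sinh^2 t\,\dd\theta^2$ and $\dd\mu_\delta=\sinh t\,\dd t\,\dd\theta$. Hence $D(r,\delta)=2(1+\cosh r)$.

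Consider $f=\tanh(t/2)\cos\theta$, which is smooth because it is the first coordinate in the disc model. Its average on $B_r$ vanishes, and $|\nabla f|=(1+\cosh t)^{-1}\leq 1$. For some $c_p>0$ and all $r\geq2$, we then have
\[
\int_{B_r}|f|^p\,\dd\mu_\delta\geq c_p\,D(r,\delta),\qquad
\int_{B_r}|\nabla f|^p\,\dd\mu_\delta\leq2\pi\int_0^r\frac{\sinh t}{1+\cosh t}\,\dd t\leq2\pi r.
\]
Letting $r\to\infty$, we see that the exponent $8/p$ in~\eqref{mainineq} cannot be replaced by any number smaller than $1/p$, even if the factor $8$ is replaced by a constant depending on $p$.

\end{document}
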